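\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation properties of $\beta$-expansions: a short proof]{Approximation properties of $\beta$-expansions: a short proof of Baker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta\in(1,2)$ and $\Psi:\mathbb{N}\to\mathbb{R}_{\geq 0}$, let $W_{\beta}(\Psi)$ consist of those real $x$ for which
$$0\leq x-\sum_{i=1}^{n}\frac{\epsilon_{i}}{\beta^{i}}\leq \Psi(n)$$
can be solved in digits $\epsilon_i\in\{0,1\}$ for infinitely many $n$. Baker proved that if $\omega_n\to\infty$, then $W_{\beta}(\omega_n\cdot 2^{-n})$ has full Lebesgue measure in $[0,\frac{1}{\beta-1}]$ for almost every $\beta\in(1.497\ldots,2)$. We give a short proof. The Cauchy--Schwarz inequality shows that the reciprocal of the measure of $W_\beta(2^{-n})$ is a locally integrable function of $\beta$ on this range, and self-similarity does the rest.

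With small changes, the same argument gives full measure, for almost every $\beta$ in this range, for any prescribed $\Psi$ with $\sum_{n=1}^{\infty}2^{n}\Psi(n)=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The study of expansions in a non-integer base goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. Truncating such an expansion gives an approximation to the number being expanded, and one can ask how good these approximations typically are. For approximation by rationals the answer is Khintchine's theorem: a monotone rate of approximation is attained almost everywhere or almost nowhere, according as an associated series diverges or converges. This note concerns the counterpart for non-integer bases that Baker investigated in \cite{BakI,BakII}. We write $\lambda$ for Lebesgue measure, and all almost everywhere statements refer to it.

\subsection{Expansions in non-integer bases}
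Fix $\beta\in(1,2)$ and put $I_{\beta}:=[0,\frac{1}{\beta-1}]$. A word $u\in\{0,1\}^{n}$ has length $|u|=n$ and determines the \emph{level $n$ sum}
$$\pi_{\beta}(u):=\sum_{i=1}^{n}\frac{u_{i}}{\beta^{i}}\in I_\beta .$$
For $\Psi:\mathbb{N}\to\mathbb{R}_{\geq 0}$, the points approximated from below by these sums at the rate $\Psi$ form the set
$$W_{\beta}(\Psi):=\bigcap_{l=1}^{\infty}U_{\beta,l}(\Psi),\quad\text{where}\quad
U_{\beta,l}(\Psi):=\bigcup_{n=l}^{\infty}\ \bigcup_{u\in\{0,1\}^{n}}\big[\pi_{\beta}(u),\pi_{\beta}(u)+\Psi(n)\big].$$
Since $I_\beta$ is closed, $W_\beta(\Psi)\subseteq I_\beta$ whenever $\Psi(n)\to0$.

The Borel--Cantelli lemma shows that $W_\beta(\Psi)$ is null if $\sum 2^{n}\Psi(n)$ converges. Baker calls $\beta$ \emph{approximation regular} if $W_\beta(\Psi)$ has full measure in $I_\beta$ whenever this series diverges. In \cite{BakI} he proved that Garsia numbers have this property, and conjectured that almost all $\beta\in(1,2)$ do. Our purpose is to give a simple proof of the main theorem of \cite{BakII}, which is a step towards that conjecture.

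\begin{thm}
\label{main}
For almost every $\beta\in(1.496,2)$ the following holds. If $(\omega_{n})_{n=1}^{\infty}$ is any real sequence with $\omega_n\to\infty$, then $W_{\beta}(\omega_{n}\cdot 2^{-n})$ has full measure in $I_{\beta}$.
\end{thm}

The finitely many negative $\omega_n$, if there are any, play no role. Theorem \ref{main} contains the statement in \cite{BakII}, where the interval is $(1.497\ldots,2)$ and the exceptional set of $\beta$ may depend on $(\omega_n)$. Our method also yields the following.

\begin{thm}
\label{divergence}
Let $\Psi:\mathbb{N}\to\mathbb{R}_{\geq 0}$ satisfy $\sum_{n=1}^\infty 2^{n}\Psi(n)=\infty$. Then $W_{\beta}(\Psi)$ has full measure in $I_{\beta}$ for almost every $\beta\in(1.496,2)$.
\end{thm}

No monotonicity or regularity of $\Psi$ is assumed, and in this generality the result appears to be new. The exceptional set is allowed to depend on $\Psi$, so Theorem \ref{divergence} does not settle Baker's conjecture, even on $(1.496,2)$.

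Section 2 contains the whole proof of Theorem \ref{main}, and Section 3 adapts it to Theorem \ref{divergence}. Beyond basic measure theory we quote one result, a bound of Shmerkin and Solomyak \cite{ShmSol} for the double zeros of certain power series. It determines the range of $\beta$, and it is also the source of the constant $1.497\ldots=1/0.668$ in \cite{BakII}.

We end this introduction by comparing our proof with earlier ones. The argument in \cite{BakII} is by contradiction. It finds one point $y$ that is a density point of the badly approximated set for a positive measure set of bases, and makes this density uniform in the base. It then uses a pair correlation estimate of Benjamini and Solomyak \cite{BenSol} to select a base for which half of the level $n$ sums are well separated, and moves these sums close to $y$.

Baker's later memoir \cite[Theorem 2.2]{BakMem} proves full measure for two-sided approximation, with a single exceptional set for a class of rates that includes $2^{-n}/n$. It obtains positive measure from large separated subsets, available along a set of levels of large upper density, together with quasi-independence between levels. It then passes to full measure by self-similarity. Closest to our argument is that of Baker and Koivusalo \cite[Theorem 2.3]{BakKoi}, for self-affine sets with typical translations. They show that infinitely many individual levels have measure bounded below, and deduce full measure once the radii may be multiplied by a constant.

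We keep the outline ``positive measure, then full measure'' of \cite{BakMem,BakKoi}, and the second step is theirs. The simplification is in the first step, which becomes the single inequality
$$\int_{1.496}^{b}\frac{d\beta}{\lambda(W_{\beta}(2^{-n}))}<\infty\qquad(1.496<b<2).$$
To prove it we count all the level $n$ intervals with multiplicity, however much they overlap. We never extract a separated subset, select good bases, levels or points, or tune a small constant. The tools are classical. Sorting pairs of words by their first differing digit is the device of Peres and Solomyak \cite{PerSol}, and our estimate \eqref{second moment} is a form of the calculation in \cite[Theorem 2.1]{BenSol}, which we carry out rather than quote. The use of the Cauchy--Schwarz inequality is as in Chung and Erd\H{o}s \cite{ChuErd}.

\section{Proof of Theorem \ref{main}}

\subsection{Transversality and density}
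Let $\mathcal{B}$ be the family of functions
$$g(\beta)=1+\sum_{i=1}^{\infty}\frac{c_{i}}{\beta^{i}},\qquad c_{i}\in\{-1,0,1\}.$$

\begin{thm}[Shmerkin and Solomyak \cite{ShmSol}]
\label{double zeros}
If $g\in\mathcal{B}$ and $\beta\geq 1.496$, then $g(\beta)$ and $g'(\beta)$ are not both zero.
\end{thm}

This is stated in \cite[Theorem 2.5(i)]{ShmSol} in the variable $t=1/\beta$: the least double zero in $(0,1)$ of such a series lies in $(0.6684755,0.6684757)$. Note that $1/1.496<0.66845$.

From now on we fix $b\in(1.496,2)$ and put $J:=[1.496,b]$. Letting $b\to2$ along a sequence, we see that it suffices to prove both theorems for almost every $\beta\in J$. We need two standard lemmas, and we prove both. The first is the usual consequence of transversality; see \cite{PolSim} and \cite[Lemma 3.3]{BenSol}.

\begin{lemma}
\label{close}
There exists $C>0$ such that, whenever two words $u,v$ of equal length first differ in place $k$, and $r\geq0$, we have
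$$\lambda\big(\{\beta\in J:|\pi_{\beta}(u)-\pi_{\beta}(v)|\leq r\}\big)\leq Cb^{k}r.$$
\end{lemma}

\begin{proof}
We have $\pi_{\beta}(u)-\pi_{\beta}(v)=\pm\beta^{-k}g(\beta)$ for some $g\in\mathcal{B}$. So it is enough to show that $\lambda(\{\beta\in J:|g(\beta)|\leq\rho\})\leq C\rho$ for all $g\in\mathcal{B}$ and $\rho\geq0$.

The quantity $\max(|g(\beta)|,|g'(\beta)|)$ is a continuous function of $((c_i),\beta)$ on the compact space $\{-1,0,1\}^{\mathbb{N}}\times J$. It is positive by Theorem \ref{double zeros}, so it is at least $2\delta$ for some $\delta>0$. As $g''$ is bounded on $J$ uniformly in $g$, we can cut $J$ into $N$ intervals on each of which every $g'$ varies by at most $\delta$.

Suppose $\rho<\delta$. If $|g|\leq\rho$ at a point of one of these intervals, then $|g'|\geq2\delta$ at that point, and hence $|g'|\geq\delta$ on the whole interval. Each interval therefore contributes measure at most $2\rho/\delta$, and we may take $C=2N/\delta$. For $\rho\geq\delta$ the bound holds because $\lambda(J)<1$.
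\end{proof}

For $u\in\{0,1\}^m$ we call $\pi_\beta(u)+\beta^{-m}I_\beta$ a \emph{level $m$ cylinder}.

\begin{lemma}
\label{density}
Let $\beta\in(1,2)$, let $c>0$, and let $W\subseteq\mathbb{R}$ be a Borel set. Suppose that for infinitely many $m$, every level $m$ cylinder $Q$ satisfies $\lambda(W\cap Q)\geq c\lambda(Q)$. Then $W$ has full measure in $I_\beta$.
\end{lemma}

\begin{proof}
Since $\beta<2$ we have $I_\beta=\beta^{-1}I_\beta\cup\beta^{-1}(1+I_\beta)$. By induction the level $m$ cylinders cover $I_\beta$ for every $m$. Hence each $x\in I_\beta$ lies in arbitrarily short intervals of which $W$ fills a proportion at least $c$. So no point of $I_\beta\setminus W$ is a density point of that set, and the Lebesgue density theorem shows that it is null.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
All sets and functions below are jointly Borel in $(\beta,x)$, so the integrals over $J$ make sense. We use the convention $1/0=\infty$.

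\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: positive measure.} Let $\Psi_0(n):=2^{-n}$, and for $n\in\mathbb{N}$ let
$$f_{\beta,n}:=\sum_{u\in\{0,1\}^{n}}\mathbf{1}_{[\pi_{\beta}(u),\,\pi_{\beta}(u)+2^{-n}]},\qquad\text{so that}\qquad\int_{\mathbb{R}}f_{\beta,n}\,dx=1.$$
Two of these intervals overlap in length at most $2^{-n}$, and they are disjoint unless their left endpoints are within $2^{-n}$ of each other. There are $2^{n}$ ordered pairs $(u,v)$ with $u=v$, and $2^{2n-k}$ that first differ in place $k$. Expanding the square and applying Lemma \ref{close}, we get
\begin{equation}
\label{second moment}
\int_{J}\int_{\mathbb{R}}f_{\beta,n}^{2}\,dx\,d\beta
\leq 1+\sum_{k=1}^{n}2^{2n-k}\cdot2^{-n}\cdot Cb^{k}2^{-n}
\leq 1+C\sum_{k=1}^{\infty}\Big(\frac{b}{2}\Big)^{k}=:K,
\end{equation}
and $K$ is finite because $b<2$. The function $f_{\beta,n}$ vanishes outside $U_{\beta,n}(\Psi_0)$, so the Cauchy--Schwarz inequality gives $1\leq\lambda(U_{\beta,n}(\Psi_0))\int f_{\beta,n}^{2}\,dx$. The sets $U_{\beta,n}(\Psi_0)$ are bounded and decrease to $W_\beta(\Psi_0)$. By monotone convergence,
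\begin{equation}
\label{reciprocal}
\int_{J}\frac{d\beta}{\lambda(W_{\beta}(\Psi_0))}=\lim_{n\to\infty}\int_{J}\frac{d\beta}{\lambda(U_{\beta,n}(\Psi_0))}\leq K.
\end{equation}
In particular $\lambda(W_{\beta}(\Psi_0))>0$ for almost every $\beta\in J$.

\smallskip
\emph{Step 2: full measure.} Fix such a $\beta$, a sequence $\omega_n\to\infty$, and a word $u\in\{0,1\}^{m}$. Let $y\in W_\beta(\Psi_0)$ and $x=\pi_\beta(u)+\beta^{-m}y$. For infinitely many $n$ there is a word $v\in\{0,1\}^n$ with $0\leq y-\pi_\beta(v)\leq2^{-n}$. Once $n$ is so large that $\omega_{m+n}\geq2^m$, the concatenation $uv$ satisfies
$$0\leq x-\pi_{\beta}(uv)=\beta^{-m}\big(y-\pi_{\beta}(v)\big)\leq2^{-n}\leq\omega_{m+n}\cdot2^{-(m+n)}.$$
Thus
$$\pi_{\beta}(u)+\beta^{-m}W_{\beta}(\Psi_0)\subseteq W_{\beta}(\omega_{n}\cdot2^{-n}).$$
Since $W_\beta(\Psi_0)\subseteq I_\beta$, the set on the right fills a proportion at least $\lambda(W_\beta(\Psi_0))/\lambda(I_\beta)>0$ of every cylinder. Lemma \ref{density} completes the proof.
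\end{proof}

\begin{remark}
The proof of Theorem \ref{double zeros} in \cite{ShmSol} is computer assisted. We used it only to know that $J$ contains no double zero of a function in $\mathcal{B}$. Our arguments apply unchanged to any compact interval $J\subset(1,2)$ with this property, taking $b=\max J$.
\end{remark}

\section{The divergence case}

This section is not needed for Theorem \ref{main}. To treat a general $\Psi$ we repeat Step 1 with several levels at once. The words $u$ and $u0$ have the same sum in every base, so we keep only the words that end in $1$. The result is a version of \eqref{reciprocal} whose constant does not depend on $\Psi$.

\begin{prop}
\label{uniform}
Suppose that $0\leq\Psi(n)\leq2^{-n}$ for all $n$, and that $\sum_{n=1}^\infty2^{n}\Psi(n)=\infty$. Then, with $K$ as in \eqref{second moment},
$$\int_{J}\frac{d\beta}{\lambda(W_{\beta}(\Psi))}\leq4K.$$
\end{prop}

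\begin{proof}
Given $l\in\mathbb{N}$, choose $L\geq l$ such that $S:=\sum_{n=l}^{L}2^{n-1}\Psi(n)\geq1$. Let $D$ be the set of words that end in $1$ and have length in $[l,L]$. Put
$$B_\beta(u):=[\pi_{\beta}(u),\pi_{\beta}(u)+\Psi(|u|)]\qquad\text{and}\qquad F_{\beta}:=\sum_{u\in D}\mathbf{1}_{B_\beta(u)}.$$
Then $\int F_\beta\,dx=\sum_{u\in D}\Psi(|u|)=S$.

Let $u,v\in D$ be distinct, with $|u|\leq|v|$. Padding $u$ with zeros to length $|v|$ leaves $\pi_\beta(u)$ unchanged. The padded word differs from $v$, because $u\neq v$ and $v$ ends in $1$. Let $k$ be the first place where they differ. The intervals $B_\beta(u)$ and $B_\beta(v)$ overlap in at most the smaller of their two lengths, and they are disjoint unless $|\pi_\beta(u)-\pi_\beta(v)|$ is at most the larger. So Lemma \ref{close} gives
$$\int_{J}\lambda\big(B_\beta(u)\cap B_\beta(v)\big)\,d\beta\leq Cb^{k}\,\Psi(|u|)\Psi(|v|).$$
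For given $u$, $n\geq|u|$ and $k\leq n$, at most $2^{n-k}$ words $v$ of length $n$ arise in this way. Adding the diagonal terms, we obtain
\begin{align*}
\int_{J}\int_{\mathbb{R}}F_{\beta}^{2}\,dx\,d\beta
&\leq S+2\sum_{u\in D}\Psi(|u|)\sum_{n=l}^{L}2^{n}\Psi(n)\sum_{k=1}^{n}C\Big(\frac b2\Big)^{k}\\
&\leq S+4(K-1)S^{2}\leq4KS^{2}.
\end{align*}
By the Cauchy--Schwarz inequality, $S^{2}\leq\lambda(U_{\beta,l}(\Psi))\int F_{\beta}^{2}\,dx$. Hence
$$\int_J\frac{d\beta}{\lambda(U_{\beta,l}(\Psi))}\leq4K,$$
and the proposition follows by monotone convergence as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divergence}]
Replacing $\Psi(n)$ by $\min(\Psi(n),2^{-n})$ preserves the divergence of the series and does not enlarge $W_\beta(\Psi)$. So we may assume that $\Psi(n)\leq2^{-n}$. Proposition \ref{uniform} then applies to each of the shifted functions $\Psi_{m}(n):=\Psi(m+n)$, $m\geq1$, and Fatou's lemma gives
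$$\int_{J}\liminf_{m\to\infty}\frac{1}{\lambda(W_{\beta}(\Psi_{m}))}\,d\beta\leq4K.$$
Therefore, for almost every $\beta\in J$, there exists $c>0$ such that $\lambda(W_{\beta}(\Psi_{m}))\geq c\lambda(I_\beta)$ for infinitely many $m$. Concatenating words as in Step 2, and using $\beta^{-m}\Psi_m(n)\leq\Psi(m+n)$, we have
$$\pi_{\beta}(u)+\beta^{-m}W_{\beta}(\Psi_{m})\subseteq W_{\beta}(\Psi)\qquad\text{for all }u\in\{0,1\}^{m}.$$
As $W_\beta(\Psi_m)\subseteq I_\beta$, Lemma \ref{density} shows that $W_\beta(\Psi)$ has full measure in $I_\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakI} S. Baker, \emph{Approximation properties of $\beta$-expansions}, Acta Arith. 168 (2015), 269--287.

\bibitem{BakII} S. Baker, \emph{Approximation properties of $\beta$-expansions II}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1506.07782.

\bibitem{BakMem} S. Baker, \emph{Overlapping iterated function systems from the perspective of metric number theory}, Mem. Amer. Math. Soc. 287 (2023). Numbering as in arXiv:1901.07875.

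\bibitem{BakKoi} S. Baker and H. Koivusalo, \emph{Quantitative recurrence and the shrinking target problem for overlapping iterated function systems}, Adv. Math. 442 (2024). Numbering as in arXiv:2305.01489.

\bibitem{BenSol} I. Benjamini and B. Solomyak, \emph{Spacings and pair correlations for finite Bernoulli convolutions}, Nonlinearity 22 (2009), 381--393. Numbering as in arXiv:0808.1568.

\bibitem{ChuErd} K. L. Chung and P. Erd\H{o}s, \emph{On the application of the Borel--Cantelli lemma}, Trans. Amer. Math. Soc. 72 (1952), 179--186.

\bibitem{Parry} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{PerSol} Y. Peres and B. Solomyak, \emph{Absolute continuity of Bernoulli convolutions, a simple proof}, Math. Res. Lett. 3 (1996), 231--239.

\bibitem{PolSim} M. Pollicott and K. Simon, \emph{The Hausdorff dimension of $\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. 347 (1995), 967--983.

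\bibitem{Renyi} A. R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957), 477--493.

\bibitem{ShmSol} P. Shmerkin and B. Solomyak, \emph{Zeros of $\{-1,0,1\}$ power series and connectedness loci for self-affine sets}, Experiment. Math. 15 (2006), 499--511. Numbering as in arXiv:math/0504545.

\end{thebibliography}

\end{document}
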